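\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W_{\mathrm H}}
\title{A Short Proof of the Inertia Lower Bound for Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
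\maketitle

\begin{abstract}
For a graph $G$, the optimal inertia bound $n_{\geq0}(G)$ is the least
number of nonnegative eigenvalues that a Hermitian weighted adjacency
matrix of $G$ can have. Settling a conjecture of Kwan and Wigderson,
Chen and Zhang showed that this parameter has order $n/\log n$ for
$G\sim G(n,1/2)$. We give a short elementary proof of their theorem.
For every $n\geq2$, it yields $n_{\geq0}(G)\geq n/(3380\log(2n))$ with
probability at least $1-\exp(-n\log(2n))$.

Rounding by a random hyperplane moves the problem into a polytope with
at most $4^n$ vertices. There, greedy coordinate descent and a
one-variable Taylor estimate replace the log-determinant potential and
the tree of convex cuts used in the original proof.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $G$ be a simple graph with vertex set $[n]=\{1,\ldots,n\}$. Its
complement, independence number, and chromatic number are denoted by
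$\overline G$, $\alpha(G)$, and $\chi(G)$. A Hermitian matrix
$A=(a_{ij})\in\C^{n\times n}$ is a \emph{weighted adjacency matrix} of
$G$ if $a_{ij}=0$ unless $ij\in E(G)$. Thus its diagonal vanishes, and
an edge may receive weight zero. We write $\W(G)$ for the set of these
matrices. Logarithms are natural unless a base is shown, and ``with high
probability'' means with probability $1-o(1)$ as $n\to\infty$.

Let $n_{\geq0}(A)$ be the number of nonnegative eigenvalues of $A$,
counted with multiplicity, and put
\[
 n_{\geq0}(G)\triangleq\min_{A\in\W(G)}n_{\geq0}(A).
\]
Interest in this parameter comes from an inequality that goes back to
Cvetkovi\'c; see~\cite[Theorem~1.2]{KW} and~\cite[Theorem~1.1]{CZ}.

\begin{theorem}[Inertia bound]\label{thm:inertia}
Every graph $G$ satisfies $\alpha(G)\leq n_{\geq0}(G)$.
\end{theorem}

Much of the recent work on this inequality concerns its accuracy.

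\begin{question}\label{ques:gap}
By how much can $n_{\geq0}(G)$ exceed $\alpha(G)$, and by how much does
it do so for most graphs?
\end{question}

Answering a question of Godsil, Sinkovic~\cite{Sinkovic} found a graph
for which no real weights give equality. Kwan and
Wigderson~\cite[Theorem~1.6]{KW} exhibited infinitely many graphs with
$n_{\geq0}(G)\geq n/4$ and $\alpha(G)\leq4n^{3/4}$. For graphs with
$\alpha(G)=2$, Tang, Zhang, and Elphick~\cite{TZE} showed that
$n_{\geq0}(G)$ can be $\Omega(n^{1/9})$, and Chen and Zhang~\cite{CZ}
raised the exponent to $1/3$.

The gap is limited by an observation of Alon;
see~\cite[Section~4]{KW}. Given a partition of $[n]$ into $m$ cliques,
assign weight one to the edges inside the parts and weight zero to all
others. The resulting matrix has $m$ diagonal blocks, each with a single
nonnegative eigenvalue. Hence
\begin{equation}\label{eq:clique-cover}
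 n_{\geq0}(G)\leq\chi(\overline G).
\end{equation}

\subsection{The inertia bound of a random graph}

Kwan and Wigderson~\cite[Conjecture~4.1]{KW} predicted that, for most
graphs, \eqref{eq:clique-cover} gives the correct order of magnitude.

\begin{conjecture}\label{conj:KW}
With high probability, all real symmetric weighted adjacency matrices of
$G\sim G(n,1/2)$ have $\Omega(n/\log n)$ nonnegative eigenvalues.
\end{conjecture}

Chen and Zhang~\cite{CZ} confirmed the conjecture in the following
stronger form. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Chen--Zhang]\label{thm:main}
The following statements hold for $G\sim G(n,1/2)$.
\begin{enumerate}
\item\label{item:lower}
For some absolute constants $c_1,c_2>0$ and all $n\geq2$,
\[
 \mathbb P\left(n_{\geq0}(A)\geq\frac{c_2n}{\log(2n)}
 \text{ for all }A\in\W(G)\right)
 \geq1-\exp(-c_1n\log(2n)).
\]
\item\label{item:gap}
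With high probability, $n_{\geq0}(G)$ has order $n/\log n$, and the
ratio $n_{\geq0}(G)/\alpha(G)$ has order $n/(\log n)^2$.
\end{enumerate}
\end{theorem}

Part~\ref{item:lower} is proved in Section~\ref{sec:proof}. As
in~\cite{CZ}, part~\ref{item:gap} follows from it and two classical
estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{item:gap})]
The graphs $G$ and $\overline G$ have the same distribution. With high
probability, therefore,
\[
 \chi(\overline G)=(1+o(1))\frac{n}{2\log_2n}
 \qquad\text{and}\qquad
 \alpha(G)=(2+o(1))\log_2n,
\]
by theorems of Bollob\'as~\cite{Bollobas} and of Bollob\'as and
Erd\H{o}s~\cite{BollobasErdos}, respectively. The first estimate,
\eqref{eq:clique-cover}, and part~\ref{item:lower} give
$n_{\geq0}(G)=\Theta(n/\log n)$. Dividing by the second estimate gives
the order of the ratio.
\end{proof}

\subsection{The method and its relation to earlier work}

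We follow the plan of~\cite{CZ}: a weight matrix with few nonnegative
eigenvalues has, after normalization, a large sum of squared entries, or
\emph{energy}, whereas a random graph supports only small energy. Most
of the work in~\cite{CZ} goes into the second assertion, which is proved
on the set of Gram matrices. It requires a curvature inequality for the
log-determinant, a tree of nested convex subsets of that set, and a
constrained minimizer at every node of the tree.

The simplification comes from leaving the set of Gram matrices.
Hyperplane rounding replaces an inner product $r$ by
$\frac2\pi\arcsin r$. This preserves zeros and changes the energy by a
bounded factor, and nothing else about the entries matters. The rounded
vector is an average of at most $4^n$ fixed sign vectors. Such an
average can be approximated by an explicit recursion that changes one
parameter at a time, and the only curvature estimate needed is that a
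random sign has variance at most one. The normalization also becomes
shorter. We do not balance the diagonals of the positive and negative
spectral parts, as is done in~\cite[Lemma~2.1]{CZ}. We minimize the
Frobenius norm, and the required inequality follows from minimality.

Several ideas are borrowed. From~\cite{CZ} we keep the shift by
$\varepsilon I$ and the rescaling by a geometric mean in
Lemma~\ref{lem:scaling}. The final counting step in
Theorem~\ref{thm:energy}, a union bound over the largest coordinates of
fixed approximants followed by summation in blocks, is also theirs.
Scaling the squared entries of a weight matrix goes back to~\cite{KW}.
The rounding formula is Grothendieck's identity, familiar from the work
of Goemans and Williamson~\cite{GW}. The recursion in
Lemma~\ref{lem:descent} is a form of the multiplicative weights
method~\cite{AHK}, and is close to Lee's sparse approximation of
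probability measures~\cite{Lee}. Burstein, Iosevich, and
Krause~\cite{BIK} recently applied a relative entropy potential to a
related coordinate selection problem for bounded orthonormal systems,
previously treated by majorizing measures in~\cite{GMPT}. Our proof of
Theorem~\ref{thm:main}(\ref{item:lower}) assumes no result from these
papers.

Section~\ref{sec:preliminaries} contains three lemmas, on normalization,
rounding, and approximation. Section~\ref{sec:proof} applies them to the
random graph.

\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Notation.}
Fix $n\geq2$ and set $N=\binom n2$. The coordinates of $\R^N$ are indexed
by the pairs $ij$ with $1\leq i<j\leq n$, and $\mathbf e_a$ is the
standard basis vector of the pair $a$. A vector $x\in\R^N$ is
\emph{supported on $G$} if $x_a=0$ for every nonedge $a$ of $G$. We use
the inner product $\langle u,v\rangle=\sum_\ell u_\ell\overline{v_\ell}$,
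the Frobenius norm $\|M\|_F=(\sum_{i,j}|M_{ij}|^2)^{1/2}$, and the
convention $\sgn0=1$.

\subsection{Normalization by the Frobenius norm}

Our first lemma turns a weight matrix with few nonnegative eigenvalues
into a matrix of inner products with large energy.

\begin{lemma}\label{lem:scaling}
Let $A\in\W(G)$ and $k=n_{\geq0}(A)$. There are unit vectors
$u_1,\ldots,u_n,v_1,\ldots,v_n\in\C^n$ such that the matrix
$R=(\langle u_i,v_j\rangle)_{i,j}$ is Hermitian, $R_{ij}=0$ for all
distinct nonadjacent $i,j$, and
\begin{equation}\label{eq:scaling}
 n^2\leq4k\|R\|_F^2.
\end{equation}
\end{lemma}

\begin{proof}
Take $\varepsilon>0$ so small that $C=A+\varepsilon I$ has exactly $k$
positive eigenvalues. Among the positive diagonal matrices $D$ with
$\det D=1$, choose one that minimizes $\|DCD\|_F$. The minimum exists
because $\|DCD\|_F\geq\varepsilon\max_iD_{ii}^2$, and an upper bound on
$\max_iD_{ii}$ confines $D$ to a compact set of such matrices.

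Let $B=DCD$ have eigenvalues $\lambda_1,\ldots,\lambda_n$ and orthonormal
eigenvectors $\phi_1,\ldots,\phi_n$. Its diagonal is positive, so
$\sum_\ell\lambda_\ell>0$. By Sylvester's law of inertia, exactly $k$ of
the $\lambda_\ell$ are positive. Put
$t_i=\sum_\ell|\lambda_\ell||\phi_\ell(i)|^2\geq B_{ii}>0$. By
Cauchy--Schwarz,
\begin{equation}\label{eq:trace}
 \sum_it_i=\sum_\ell|\lambda_\ell|
 \leq2\sum_{\lambda_\ell>0}\lambda_\ell
 \leq2\sqrt k\,\|B\|_F.
\end{equation}
Define unit vectors by
\[
 u_i=\Bigl(\sqrt{|\lambda_\ell|/t_i}\;\phi_\ell(i)\Bigr)_{\ell=1}^n,
 \qquad
 v_i=\Bigl(\sgn(\lambda_\ell)\sqrt{|\lambda_\ell|/t_i}\;
           \phi_\ell(i)\Bigr)_{\ell=1}^n.
\]
Then $R_{ij}=B_{ij}/\sqrt{t_it_j}$, so $R$ is Hermitian and has the
required zeros.

Let $g=(t_1\cdots t_n)^{1/n}$. The matrix
$T=\diag(\sqrt{g/t_1},\ldots,\sqrt{g/t_n})$ has determinant one, and
$gR=(TD)C(TD)$. The minimality of $D$, the arithmetic--geometric mean
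inequality, and~\eqref{eq:trace} give
\[
 \|B\|_F\leq g\|R\|_F\leq\frac{2\sqrt k}{n}\|B\|_F\|R\|_F.
\]
Since $B\neq0$, this proves~\eqref{eq:scaling}.
\end{proof}

\subsection{Rounding to sign vectors}

We next pass from inner products to a polytope with few vertices.

\begin{definition}\label{def:polytope}
Let
\[
 H\triangleq\bigl\{(\sigma_i\tau_j)_{i<j}:
 \sigma,\tau\in\{-1,1\}^n\bigr\}\subseteq\{-1,1\}^N,
\]
and let $P\subseteq[-1,1]^N$ be the convex hull of $H$. Note that
$|H|\leq4^n$.
\end{definition}

\begin{lemma}\label{lem:rounding}
For any unit vectors $u_1,\ldots,u_n,v_1,\ldots,v_n\in\C^n$, the polytope
$P$ contains the vectors $x'$ and $x''$ given by
\[
 x'_{ij}=\frac2\pi\arcsin\bigl(\re\langle u_i,v_j\rangle\bigr),
 \qquad
 x''_{ij}=\frac2\pi\arcsin\bigl(\im\langle u_i,v_j\rangle\bigr).
\]
\end{lemma}

\begin{proof}
Regard $\C^n$ as $\R^{2n}$ with inner product
$\re\langle\cdot,\cdot\rangle$. For a uniformly random unit vector $z$,
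set $\sigma_i=\sgn\re\langle u_i,z\rangle$ and
$\tau_j=\sgn\re\langle v_j,z\rangle$. The projection of $z$ onto a real
plane containing $u_i$ and $v_j$ has a uniformly distributed direction.
Thus $\sigma_i\neq\tau_j$ with probability $\theta/\pi$, where
$\theta=\arccos\re\langle u_i,v_j\rangle$, and
$\mathbb E[\sigma_i\tau_j]=1-2\theta/\pi=x'_{ij}$. Hence $x'$ is the mean
of a random element of $H$. Replacing each $v_j$ by $\sqrt{-1}\,v_j$
gives the claim for $x''$.
\end{proof}

\subsection{Approximation by coordinate descent}

Every point of $P$ can be approximated from a fixed sequence of finite
sets in such a way that the squared errors have sum $O(n)$.

\begin{lemma}\label{lem:descent}
There are sets $\mathcal N_0,\mathcal N_1,\ldots\subseteq\R^N$, depending
only on $n$ and satisfying $|\mathcal N_q|\leq(2n^3)^q$, with the
following property. For every $x\in P$, there are points
$y^{(q)}\in\mathcal N_q$ such that
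\begin{equation}\label{eq:descent}
 \sum_{q=0}^{N-1}\|x-y^{(q)}\|_\infty^2\leq3n.
\end{equation}
\end{lemma}

\begin{proof}
For $w\in\R^N$, let
\[
 L(w)=\log\sum_{h\in H}e^{\langle w,h\rangle}.
\]
If $h\in H$ is drawn with probability proportional to
$e^{\langle w,h\rangle}$, then $\partial_aL(w)$ and $\partial_a^2L(w)$
are the mean and the variance of the sign $h_a$. In particular,
$|\partial_aL|\leq1$ and $\partial_a^2L\leq1$ everywhere.

Call $s\mathbf e_a$ a \emph{step} if $s\in[-2,2]$ is an integer multiple
of $1/n$. There are at most $N(4n+1)\leq2n^3$ steps, so the sets
\[
 \mathcal N_q=\{\nabla L(w):w\text{ is a sum of }q\text{ steps}\}
\]
satisfy the stated size bound.

Fix $x\in P$ and put $f(w)=L(w)-\langle w,x\rangle$. Then
$f(0)\leq n\log4$, and $f\geq0$ because
$\langle w,x\rangle\leq\max_{h\in H}\langle w,h\rangle\leq L(w)$. Start
from $w^{(0)}=0$. Given $w^{(q)}$, set $y^{(q)}=\nabla L(w^{(q)})$ and
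choose a pair $a$ for which $\delta=x_a-y^{(q)}_a$ has the largest
absolute value. Since $|\delta|\leq2$, some step $s\mathbf e_a$ has
$|s-\delta|\leq1/(2n)$. Let $w^{(q+1)}=w^{(q)}+s\mathbf e_a$. By
construction, $y^{(q)}\in\mathcal N_q$ for every $q$.

As $\partial_af(w^{(q)})=-\delta$ and $\partial_a^2f\leq1$, Taylor's
theorem gives
\[
 2\bigl(f(w^{(q)})-f(w^{(q+1)})\bigr)
 \geq2s\delta-s^2
 =\delta^2-(s-\delta)^2
 \geq\|x-y^{(q)}\|_\infty^2-\frac1{4n^2}.
\]
Summing over $0\leq q<N$ bounds the left side of~\eqref{eq:descent} by
$2n\log4+1/8\leq3n$.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:main}(\ref{item:lower})}{1.4(1)}}
\label{sec:proof}

We first bound the energy of all points of $P$ supported on a random
graph, and then compare this bound with Lemma~\ref{lem:scaling}. An
arbitrary edge probability requires no extra work, so we allow one.

\subsection{The energy supported on a random graph}

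\begin{theorem}\label{thm:energy}
Let $n\geq2$, $0<p<1$, and $d=\lceil4\log(2n)/\log(1/p)\rceil$. With
probability at least $1-(2n)^{-n}$, every $x\in P$ supported on
$G\sim G(n,p)$ satisfies
\[
 \|x\|_2^2\leq13dn.
\]
\end{theorem}

\begin{proof}
Let $Q$ be the set of integers $q$ with $n\leq q<N/d$. For each $q\in Q$
and $y\in\mathcal N_q$, fix a set $S(q,y)$ of $dq$ pairs carrying the
largest values of $|y_a|$. These sets are chosen before $G$ is sampled,
so $S(q,y)\subseteq E(G)$ with probability $p^{dq}\leq(2n)^{-4q}$. The
probability that this happens for some $q$ and $y$ is at most
\[
 \sum_{q\geq n}(2n^3)^q(2n)^{-4q}
 =\sum_{q\geq n}(8n)^{-q}\leq(2n)^{-n}.
\]
Assume from now on that every $S(q,y)$ contains a nonedge.

Let $x\in P$ be supported on $G$, and list the absolute values of its
coordinates as $\rho_1\geq\cdots\geq\rho_N$. Take the points $y^{(q)}$
from Lemma~\ref{lem:descent}, and write
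$\Delta_q=\|x-y^{(q)}\|_\infty$. For $q\in Q$, choose a nonedge
$a\in S(q,y^{(q)})$. Since $x_a=0$, we have $|y^{(q)}_a|\leq\Delta_q$.
Every pair $b\notin S(q,y^{(q)})$ therefore satisfies
\[
 |x_b|\leq|y^{(q)}_b|+\Delta_q\leq|y^{(q)}_a|+\Delta_q\leq2\Delta_q.
\]
Only $dq$ pairs are excluded, so $\rho_{dq+1}\leq2\Delta_q$. Bound the
terms $\rho_m^2$ with $m\leq dn$ by one, and split the remaining terms,
if any, into consecutive blocks of length $d$, the last possibly
shorter. By~\eqref{eq:descent},
\[
 \|x\|_2^2\leq dn+d\sum_{q\in Q}\rho_{dq+1}^2
 \leq dn+4d\sum_{q\in Q}\Delta_q^2\leq13dn.\qedhere
\]
\end{proof}

\subsection{From the energy bound to inertia}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{item:lower})]
Suppose that $G$ satisfies the conclusion of Theorem~\ref{thm:energy}.
Given any $A\in\W(G)$, take $u_i$, $v_j$, and $R$ from
Lemma~\ref{lem:scaling}, and let $x',x''\in P$ be the corresponding
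vectors in Lemma~\ref{lem:rounding}. Both are supported on $G$. The
matrix $R$ is Hermitian with $|R_{ii}|\leq1$, and $|r|\leq|\arcsin r|$ on
$[-1,1]$. Hence
\[
 \|R\|_F^2\leq n+2\sum_{i<j}|R_{ij}|^2
 \leq n+\frac{\pi^2}2\bigl(\|x'\|_2^2+\|x''\|_2^2\bigr)
 \leq n+13\pi^2dn\leq130dn.
\]
Together with~\eqref{eq:scaling}, this shows that
\begin{equation}\label{eq:final}
 n_{\geq0}(A)\geq\frac n{520d}\qquad\text{for all }A\in\W(G),
\end{equation}
with probability at least $1-\exp(-n\log(2n))$. For $p=1/2$ and $n\geq2$,
we have
\[
 d\leq4\log_2(2n)+1\leq\tfrac92\log_2(2n)\leq\tfrac{13}2\log(2n),
\]
and the theorem follows.
\end{proof}

\paragraph{Explicit constants.}
The argument gives $c_1=1$ and $c_2=1/3380$. The values obtained
in~\cite{CZ} are $c_1=1$ and $c_2=1/32801$.

\begin{remark}
Inequality~\eqref{eq:final} was proved for every $p\in(0,1)$, which may
depend on $n$. Thus $G\sim G(n,p)$ satisfies
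\[
 n_{\geq0}(G)\geq\frac n{2600}
 \min\left\{1,\frac{\log(1/p)}{\log(2n)}\right\}
\]
with probability at least $1-(2n)^{-n}$. This includes the lower bound
for fixed $p$ in~\cite{CZ}. For $n^{-1}\leq p\leq1-n^{-0.99}$, it has the
same order as the typical minrank of $G(n,p)$, determined in~\cite{ABGMM}
following work of Golovnev, Regev, and Weinstein~\cite{GRW}.
\end{remark}

\end{document}
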